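\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Finite time blow-up of the Willmore flow]{A gradient inequality and
finite time blow-up of the Willmore flow in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Willmore flow in higher dimensions is the $L^2$-gradient flow of
$\W=\frac12\int|A|^2d\mu$. We show that it has no global closed solution in
any dimension $n\ge3$ and any codimension: every closed initial submanifold
becomes singular by the time $C(n)\W^{4/(n-2)}$. No symmetry, pinching or
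smallness is assumed. The proof rests on a new inequality which bounds the
$L^2$-norm of the Willmore operator from below by a power of the energy.
The inequality also holds for curvature varifolds. Consequently, every
compactly supported weak continuation which satisfies the energy inequality
vanishes in finite time.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Eells and Sampson \cite{ES} on harmonic maps, the first
question about a geometric gradient flow has been which initial values give
global smooth solutions. The answer depends on the scaling of the energy.
On surfaces, where the Dirichlet energy is scale invariant, Struwe \cite{St}
proved global regularity of the harmonic map flow for small energy. In higher
dimensions, Chen and Ding \cite{CD} showed that small energy in a nontrivial
homotopy class forces blow-up.

The Willmore energy of surfaces is also scale invariant. Kuwert and
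Sch\"atzle \cite{KS1,KS2} bounded the lifespan of the Willmore flow from below
in terms of the concentration of curvature, and proved that surfaces with
small tracefree curvature flow for all time and become round. Blatt \cite{Bl}
found surfaces which become singular in finite or infinite time. McCoy and
Wheeler \cite{MW} obtained finite time singularities near spheres when area
and volume terms are added to the energy. For the biharmonic flow
$\partial_tf=-\Delta^2f$, Bernard, Wheeler and Wheeler \cite{BWW} used the
decrease of area to show that all closed solutions have finite lifespan.

Recently, Fu, Hong and Tian \cite{FHT} extended the lifespan theorem of
\cite{KS1} to hypersurfaces of every dimension, both for the biharmonic flow
and for the following Willmore flow. Let $f:M^n\to\R^N$ be an immersion with
second fundamental form $A$, and set
\begin{equation*}
\W(f)=\frac12\int_M|A|^2\,d\mu .
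\end{equation*}
Let $G$ be the $L^2$-gradient of $\W$, which we call the Willmore operator.
For a hypersurface with unit normal $\nu$ and mean curvature $H$,
\[
G=\Big(\Delta H-\frac12|A|^2H+\tr A^3\Big)\nu .
\]
The Willmore flow in higher dimensions is
\begin{equation}\label{flow}
\frac{\partial f}{\partial t}=-G,\qquad f(0)=f_0 .
\end{equation}
Theorem 1.3 of \cite{FHT} states global existence for \eqref{flow} when
$n\ge3$, under smallness conditions on the local $L^n$-norm and the total
$L^2$-norm of the initial curvature. It is natural to ask which closed
submanifolds have a global solution. Our main result is that none does.

\begin{theorem}\label{T1}
Let $M^n$ be closed with $n\ge3$, and let $f:M^n\times[0,T)\to\R^N$ be a smooth
solution of \eqref{flow}. Then
\begin{equation}\label{time}
T\le C(n)\,\W(f_0)^{\frac4{n-2}} .
\end{equation}
\end{theorem}

A round sphere shrinks with $r^4=r_0^4-2n(n-2)t$, so \eqref{time} is optimal
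up to the constant, and there is no such bound for $n=2$.
Theorem \ref{T1} is the counterpart of the lower bound for $T$ in \cite{FHT}.
It also shows that a global existence theorem for \eqref{flow} with $n\ge3$,
such as \cite[Theorem 1.3]{FHT}, can apply only to noncompact initial values.

We deduce Theorem \ref{T1} from a gradient inequality. The
{\L}ojasiewicz--Simon inequality for Willmore surfaces \cite{CFS} holds near a
critical point. Ours holds on the whole space of closed immersions.

\begin{theorem}\label{T2}
Let $n\ge3$. Every smooth immersion of a closed manifold $M^n$ into $\R^N$
satisfies
\begin{equation}\label{main}
\int_M|G|^2\,d\mu\ \ge\ c(n)\Big(\int_M|A|^2\,d\mu\Big)^{\frac{n-6}{n-2}},
\end{equation}
where $c(n)>0$ depends only on $n$.
\end{theorem}

Let us explain the difficulty. Dilations give
$(n-2)\W=\int\langle G,f\rangle\,d\mu$, and the Michael--Simon inequality
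\cite{MS} bounds the area by a power of $\W$. This yields a finite lifespan
if the diameter stays bounded. For $n=3$, Topping's inequality \cite{To}
supplies such a bound. For $n\ge4$, the tube $S^{n-1}(\ep)\times[0,L]$ has
energy of order $\ep^{n-3}L$, so $\W$ does not control the diameter, and there
is no maximum principle to confine the flow. We therefore have to localize the
dilation on a submanifold which may have arbitrarily many different scales.
The stress tensor of $\W$ is indefinite, and it gives a monotonicity formula
only with the exponent $(n-2)/2$, which is half of the scaling exponent.

For $n\le6$, it is enough to find one ball which carries a definite amount of
$\int|G|^2$. For $n\ge7$, the exponent in \eqref{main} is positive, and all
parts of $M$ must be treated at once. The key idea is to build the test
vector field from a negative power of a Riesz potential. The masses in the
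potential are chosen by an obstacle problem, so that the field is adapted to
the local thickness of $M$. The exponent $(n-2)/2$ turns out to be exactly
what this construction needs.

Our covering lemma follows the approach of Allard \cite{Al} and Topping
\cite{To}. The obstacle problem is a finite version of the Gauss--Frostman
problem of potential theory \cite{La}. Negative powers of Riesz potentials
were used as regularized distances by David, Feneuil and Mayboroda \cite{DFM}
in a different context.

Since only ambient variations are used, the argument also restricts every
attempt to continue the flow past its singularities.

\begin{theorem}\label{T3}
Let $n\ge3$. The inequality \eqref{main} holds for every generalized closed
submanifold with $G\in L^2$, in the sense of Definition \ref{gen}. Moreover,
let $\mu_t$, $0\le t<T$, be generalized closed submanifolds such that
$\W(\mu_t)$ is nonincreasing and, for almost every $t$,
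\begin{equation}\label{edi}
G_t\in L^2(\mu_t),\qquad \frac d{dt}\W(\mu_t)\le-\frac12\int|G_t|^2d\mu_t .
\end{equation}
Then $T\le C(n)\W(\mu_0)^{4/(n-2)}$.
\end{theorem}

\begin{remark}
Generalized closed submanifolds are nonzero by definition, so Theorem \ref{T3}
is an extinction estimate. It applies, for example, to flows with surgeries
which do not increase the energy. We do not construct such continuations, and
we determine neither the best constant in \eqref{main} nor the shape of the
singularities. Chen's biharmonic conjecture, which also motivates \cite{FHT},
has recently been proved for hypersurfaces \cite{Wa,FHY}. Its general case is
not addressed here.
\end{remark}

In Section 2, we compute the stress tensor and cover $M$ by balls adapted to
its thickness. Section 3 contains two local energy inequalities. We prove
\eqref{main} for $3\le n\le6$ in Section 4 and for $n\ge7$ in Section 5.
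In Section 6, we return to the flow.

\section{Basic results on the Willmore energy}

Throughout the paper, $n\ge3$ and
\[
\alpha=\frac{n-2}2,\qquad dE=|A|^2d\mu,\qquad \E=\int dE,\qquad
\D=\int|G|^2d\mu .
\]
The letters $c,C$ denote positive constants depending only on $n$. Balls
$B(y,r)\subset\R^N$ are closed. Functions on $\R^N$ are composed with $f$ before
they are integrated, and $\mu(U)$, $E(U)$ stand for the measures of $f^{-1}(U)$.
We write $D$ for the derivative in $\R^N$ and use operator norms for $D^kX$, so
that no constant depends on $N$. For matrices, $S:B=\tr(SB)$.

Let $e_1,\dots,e_n$ be an orthonormal tangent frame and $A_{ab}=A(e_a,e_b)$.
Summing over repeated frame indices, we define the stress tensor
\[
S=\frac12|A|^2e_a\otimes e_a-2\langle A_{ac},A_{bc}\rangle e_a\otimes e_b
+A_{ab}\otimes A_{ab},
\]
a symmetric $N\times N$ matrix. For a smooth vector field $X$ on $\R^N$, put
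\[
\mathcal R(X)=\int\langle A_{ab},D^2X(e_a,e_b)\rangle\,d\mu .
\]

\begin{lemma}\label{stress}
For every closed immersion and every smooth $X:\R^N\to\R^N$,
\begin{equation}\label{var}
\int\langle G,X\rangle\,d\mu=\int S:DX\,d\mu+\mathcal R(X).
\end{equation}
Moreover,
\begin{equation}\label{cone}
\tr S=\alpha|A|^2,\qquad -2|A|^2I\le S\le|A|^2I .
\end{equation}
In particular, $S:Q\le|A|^2\tr Q$ for every symmetric $Q\ge0$.
\end{lemma}

\begin{proof}
Vary $f$ with velocity $X\circ f$. Then
\[
\delta g_{ab}=\langle DX(e_a),e_b\rangle+\langle DX(e_b),e_a\rangle,\qquad
\delta\,d\mu=\langle DX(e_a),e_a\rangle\,d\mu .
\]
Since $A=\nabla^2f$, the variation $\delta A_{ab}$ differs by a tangent vector
from
\[
\nabla^2_{ab}(X\circ f)=D^2X(e_a,e_b)+DX(A_{ab}).
\]
Hence
\[
\tfrac12\delta|A|^2=\langle A_{ab},D^2X(e_a,e_b)+DX(A_{ab})\rangle
-2\langle A_{ac},A_{bc}\rangle\langle DX(e_a),e_b\rangle ,
\]
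and \eqref{var} follows. The trace of $S$ is $(\frac n2-2+1)|A|^2$.
The matrix $S$ preserves the tangent and normal spaces. Its eigenvalues lie in
$[-\frac32|A|^2,\frac12|A|^2]$ on the first and in $[0,|A|^2]$ on the second.
\end{proof}

\begin{definition}\label{gen}
A \emph{generalized closed submanifold} is a nonzero rectifiable $n$-varifold
$\mu$ in $\R^N$, with compact support and density at least one almost
everywhere, together with a field $A\in L^2(\mu)$ of symmetric bilinear maps
$T_x\mu\times T_x\mu\to(T_x\mu)^\perp$ such that
$\int\operatorname{div}_\mu X\,d\mu=-\int\langle\tr A,X\rangle\,d\mu$ for all
smooth $X$. We put $\W(\mu)=\frac12\int|A|^2d\mu$. We say that $\mu$ has
Willmore operator $G\in L^2(\mu;\R^N)$ if \eqref{var} holds for all smooth $X$.
\end{definition}

This includes Hutchinson's integral curvature varifolds \cite{Hu} with compact
support and $A\in L^2$. For a varifold, $f$ denotes the inclusion.
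Everything in Sections 2--5 applies both to closed immersions and to
generalized closed submanifolds with $G\in L^2$.

The Michael--Simon inequality (\cite{MS}; see \cite[Theorem 18.6]{Si} for
varifolds) states that
$\|\phi\|_{L^{n/(n-1)}(\mu)}\le C\int(|\nabla\phi|+|\tr A|\phi)\,d\mu$
for $0\le\phi\in C^1_c(\R^N)$. Applying it to $\phi^{2(n-1)/(n-2)}$ gives
\begin{equation}\label{MS}
\Big(\int\phi^{\frac{2n}{n-2}}d\mu\Big)^{\frac{n-2}n}
\le C\int\big(|D\phi|^2+|A|^2\phi^2\big)\,d\mu .
\end{equation}

\begin{lemma}\label{cells}
There are $c_0=c_0(n)>0$ and at most countably many disjoint balls
$B_j=B(y_j,\ep_j)$, with centers in a bounded set, such that the balls
$B_j^*=B(y_j,5\ep_j)$ cover $\mu$-almost all of $\R^N$ and
\begin{equation}\label{cell}
\mu(B_j^*)\le C\ep_j^n,\qquad E(B_j)\ge c_0\ep_j^{n-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta>0$ be smaller than the volume of the unit $n$-ball. At a point $y$
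where the density of $\mu$ is at least one, define
\[
\tau=\tau(y)=\sup\{r>0:\ \mu(B(y,r))\ge\theta r^n\}.
\]
Then $0<\tau\le(\mu(\R^N)/\theta)^{1/n}$ and $\mu(B(y,\tau))\ge\theta\tau^n$,
while $\mu(B(y,r))\le\theta r^n$ for $r>\tau$. In \eqref{MS}, take a cut-off
function which equals one on $B(y,\tau)$ and is supported in $B(y,2\tau)$.
This gives
\[
\theta^{\frac{n-2}n}\tau^{n-2}\le C\theta\tau^{n-2}+CE(B(y,2\tau)).
\]
For $\theta=\theta(n)$ small, we obtain $E(B(y,2\tau))\ge c_0(2\tau)^{n-2}$.
It remains to apply Vitali's covering lemma to the balls $B(y,2\tau(y))$.
\end{proof}

We fix these balls and think of $\ep_j$ as the thickness of $M$ near $y_j$.
By \eqref{cell}, $0<c_0\sum\ep_j^{n-2}\le\E$. In particular there is a largest
radius, which we label $\ep_1$. For every Borel function $\phi\ge0$,
\eqref{cell} also gives
\begin{equation}\label{transfer}
\int\phi\,d\mu\le C\sum_j\ep_j^n\sup_{B_j^*}\phi
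\le C\sum_j\ep_j^2\Big(\sup_{B_j^*}\phi\Big)E(B_j).
\end{equation}
For $\phi=1$, this yields
\begin{equation}\label{area}
\mu(\R^N)\le C\ep_1^2\E .
\end{equation}

Set $\lambda_j=K\ep_j$, where $K\ge20$ will be chosen depending only on $n$.
Until it is chosen, our constants are independent of $K$. The next lemma
allows us to absorb the term $\mathcal R(X)$.

\begin{lemma}\label{absorb}
Let $X$ be smooth and let $h>0$ be continuous. Suppose that, for every $j$,
\begin{equation}\label{slow}
\sup_{B_j^*}h\le C_0\inf_{B_j^*}h,\qquad
\lambda_j|D^2X|\le C_0h\quad\text{on }B_j^* .
\end{equation}
Then $|\mathcal R(X)|\le CC_0^{3/2}K^{-1}\int h\,dE$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
|\mathcal R(X)|^2\le n^2\int h\,dE\int h^{-1}|D^2X|^2d\mu .
\]
On $B_j^*$ we have $\ep_j^2h^{-1}|D^2X|^2\le C_0^3K^{-2}\inf_{B_j}h$.
Now use \eqref{transfer}.
\end{proof}

\section{Two local energy inequalities}

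For $y\in\R^N$ and $\lambda>0$, we write
\begin{equation}\label{uw}
z=x-y,\qquad u=(\lambda^2+|z|^2)^{1/2},\qquad w=(\lambda/u)^{1/2}\in(0,1],
\end{equation}
and $\ell_j=\lambda+\lambda_j+|y-y_j|$. We call $(y,\lambda)$
\emph{admissible} if
\begin{equation*}
\lambda_j^2\le\lambda\,\ell_j\qquad\text{for all }j .
\end{equation*}
For example, $(y_1,\lambda_1)$ is admissible.

\begin{lemma}\label{adm}
If $(y,\lambda)$ is admissible, then on each $B_j^*$ we have
\begin{equation}\label{compare}
\ell_j/8\le u\le2\ell_j,\qquad \lambda_j\le3wu .
\end{equation}
\end{lemma}

\begin{proof}
If $\lambda_j>2\lambda$, then
$\lambda_j^2\le\frac{\lambda_j}2(\frac32\lambda_j+|y-y_j|)$, so
$\lambda_j\le2|y-y_j|$. Hence $\lambda_j\le2u(y_j)$ in all cases, and
$u(y_j)\le\ell_j\le4u(y_j)$. Since $u$ is $1$-Lipschitz and
$5\ep_j\le\lambda_j/4\le u(y_j)/2$, the first claim follows. It implies
$\lambda_j^2\le8\lambda u=8w^2u^2$.
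\end{proof}

The first energy inequality is a monotonicity formula with exponent $\alpha$.

\begin{lemma}\label{mono}
For $K=K(n)$ sufficiently large, every admissible $(y,\lambda)$ and every $R>0$
satisfy
\begin{equation}\label{E1}
\lambda^{-\alpha}E(B(y,\lambda))\le CR^{-\alpha}\E
+C\int_{\{u\le2R\}}u^{1-\alpha}|G|\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi(u)=e^{-w}u^{-\alpha}$. Then $u\phi'=(\frac w2-\alpha)\phi\le0$ and
$D(\phi z)=\phi I+u^{-1}\phi'z\otimes z$. By \eqref{cone},
\[
S:D(\phi z)\ge(\alpha\phi+u\phi')|A|^2\ge\tfrac16\,wu^{-\alpha}|A|^2 .
\]
Fix a smooth $\chi:[0,\infty)\to[0,1]$ which equals one on $[0,1]$ and vanishes
on $[2,\infty)$. Put $X=\chi(u/R)\phi z$ and $h=wu^{-\alpha}$. Where $u\ge R$,
both $h$ and $|DX|$ are at most $CR^{-\alpha}$. Thus, everywhere,
\[
S:DX\ge\big(\tfrac16h-CR^{-\alpha}\big)|A|^2,\qquad |X|\le u^{1-\alpha},\qquad
|D^2X|\le Cu^{-\alpha-1}.
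\]
By \eqref{compare}, the conditions \eqref{slow} hold with $C_0=C_0(n)$.
We choose $K$ so that $|\mathcal R(X)|\le\frac1{12}\int h\,dE$. Since
$h\ge c\lambda^{-\alpha}$ on $B(y,\lambda)$, \eqref{E1} follows from \eqref{var}.
\end{proof}

We keep this $K$ until the end of Section 4. Define
\[
\rho_i=\sup\{r>0:\ E(B(y_i,r))\ge c_0r^{n-2}\}\in[\ep_i,\infty).
\]
Since $E(B(y_i,r))$ is nondecreasing in $r$, we have
\begin{equation}\label{rho}
E(B(y_i,\rho_i))=c_0\rho_i^{2\alpha},\qquad
E(B(y_i,r))\le c_0r^{2\alpha}\quad\text{for }r\ge\rho_i .
\end{equation}
The second energy inequality needs no admissibility assumption.

\begin{lemma}\label{potential}
Let $n\ge4$. For every $i$ and every $r_0\ge\rho_i$,
\begin{equation}\label{E2}
\sup_{r\ge r_0}r^{-\alpha}E(B(y_i,r))
\le C\int(r_0+|f-y_i|)^{1-\alpha}|G|\,d\mu .
\end{equation}
For $r_0=\rho_i$, the left side is at least $c_0\ep_i^\alpha$.
\end{lemma}

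\begin{proof}
Let $\Theta$ be the supremum, and choose $r\ge r_0$ with
$r^{-\alpha}E(B(y_i,r))\ge\Theta/2$. By \eqref{rho}, $\Theta\le2c_0r^\alpha$.
Consider the pair $(y_i,\lambda)$ with $\lambda=2K^2r$. For each $j$ we have
$\ell_j\ge r_0$ and $B_j\subset B(y_i,\ell_j)$. Therefore
\[
c_0\ep_j^{2\alpha}\le\Theta\ell_j^\alpha\le2c_0(r\ell_j)^\alpha .
\]
Since $\alpha\ge1$, this gives $\lambda_j^2\le2K^2r\ell_j=\lambda\ell_j$, so the
pair is admissible. Let $R\to\infty$ in \eqref{E1}. As
$\Theta\le C\lambda^{-\alpha}E(B(y_i,\lambda))$ and $2u\ge r_0+|x-y_i|$, we
obtain \eqref{E2}. The last assertion follows from \eqref{rho}.
\end{proof}

\section{Proof of Theorem \ref{T2} for $3\le n\le6$}

\subsection{The cases $n=3,4,5$}
Let $n=3$, so that $\alpha=\frac12$. Apply \eqref{E1} to $(y_1,\lambda_1)$ and
use \eqref{cell} and \eqref{area}:
\[
c\,\ep_1^{1/2}\le CR^{-1/2}\E+CR^{1/2}\ep_1(\D\E)^{1/2}.
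\]
Taking $R$ to be a large multiple of $\E^2/\ep_1$, we absorb the first term on
the right and obtain $1\le C\D\E^3$.

Let $n=4$, so that $\alpha=1$. Lemma \ref{potential} and \eqref{area} give
\[
c_0\ep_1\le C\int|G|\,d\mu\le C\ep_1(\D\E)^{1/2},
\]
that is, $1\le C\D\E$.

Let $n=5$, so that $\alpha=\frac32$. Put
$\Theta=\sup_{r\ge\rho_1}r^{-3/2}E(B(y_1,r))$ and $v(x)=\rho_1+|x-y_1|$.
Since $\ep_j\le\rho_1$, we have $\sup_{B_j^*}v\le11\inf_{B_j^*}v$.
Lemma \ref{potential} and \eqref{transfer} yield
\[
\Theta^2\le C\D\int v^{-1}d\mu\le C\D\,\ep_1^2\int v^{-1}dE,\qquad
\ep_1^2\le C\Theta^{4/3}.
\]
The set $\{v\le r\}$ is empty for $r<\rho_1$ and is contained in $B(y_1,r)$.
Hence
\[
\int v^{-1}dE\le\int_0^\infty\min\{\Theta r^{3/2},\E\}\frac{dr}{r^2}
=3\Theta^{2/3}\E^{1/3}.
\]
It follows that $1\le C\D\E^{1/3}$. This proves \eqref{main} for $n\le5$.\qed

\subsection{The case $n=6$}
Now $\alpha=2$ and $\D$ is scale invariant. The argument above would lose a
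logarithm, so we average \eqref{E2} over the centers. Set
\[
\Omega=\sup_i\ \sup_{r\ge\rho_i}r^{-3/2}E(B(y_i,r)).
\]
This number is positive, and it is finite by \eqref{rho} and $\E<\infty$.
Choose $i$ and $r$ which attain at least half of the supremum. After a
translation and a dilation, we may assume that $y_i=0$ and $r=1$. Then
\[
\Omega\le2E(B(0,1))\le2c_0 .
\]
By \eqref{rho}, $c_0\rho_j^4\le\Omega\rho_j^{3/2}$, and so $\ep_j\le\rho_j\le2$
for all $j$. Write $\langle x\rangle=1+|x|$ and
$V=\int\langle f\rangle^{-2}d\mu<\infty$. From \eqref{E2} with $r_0=1$, we have
\begin{equation}\label{six1}
\Omega\le C(\D V)^{1/2}.
\end{equation}

To estimate $V$, we use \eqref{transfer} and then Lemma \ref{potential} with
$r_0=\rho_j$:
\begin{equation}\label{six2}
V\le C\sum_j\frac{\ep_j^6}{\langle y_j\rangle^2}\le C\int U\,|G|\,d\mu,\qquad
U(x)=\sum_j\frac{\ep_j^4}{\langle y_j\rangle^2(\rho_j+|x-y_j|)} .
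\end{equation}
We claim that $U(x)\le C\Omega\langle x\rangle^{-1}$. For all $x$ and $r>0$,
\begin{equation}\label{frost}
\sum_{\rho_j+|x-y_j|\le r}\ep_j^4\le C\Omega r^{3/2}.
\end{equation}
Indeed, if $k$ is an index in this sum, then $2r\ge\rho_k$, and all the
disjoint balls $B_j$ in the sum lie in $B(y_k,2r)$.

Since $\rho_j\le2$, a dyadic summation of \eqref{frost} at $x=0$ gives
$\sum_j\ep_j^4\langle y_j\rangle^{-2}\le C\Omega$. Hence the terms of $U(x)$
with $\rho_j+|x-y_j|\ge\langle x\rangle/2$ contribute at most
$C\Omega\langle x\rangle^{-1}$. The remaining terms have
$\langle y_j\rangle\ge\langle x\rangle/2$. By a dyadic summation of
\eqref{frost} at $x$, they contribute at most
$C\langle x\rangle^{-2}\Omega\langle x\rangle^{1/2}$. This proves the claim.

Now \eqref{six2} gives $V\le C\Omega(\D V)^{1/2}$, that is,
$V\le C\Omega^2\D$. Inserting this in \eqref{six1}, we obtain $1\le C\D$.\qed

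\section{The equilibrium potential and proof of Theorem \ref{T2} for $n\ge7$}

In this section,
\[
s=\alpha-2=\frac{n-6}2>0,\qquad \ell_{ij}=\lambda_i+\lambda_j+|y_i-y_j| .
\]
The constant $K\ge20$ is free again, and will be fixed after
Lemma \ref{fields}. We first choose the masses of the potential.

\begin{lemma}\label{equil}
There are numbers $\sigma_i\ge0$, finitely many of them nonzero, such that
$\Phi_j=\sum_k\sigma_k\ell_{jk}^{-s}$ satisfies
\begin{equation}\label{obstacle}
\Phi_j\ge\lambda_j^s\quad\text{for all }j,\qquad
\Phi_i=\lambda_i^s\quad\text{if }\sigma_i>0 .
\end{equation}
If $\sigma_i>0$, then $(y_i,\lambda_i)$ is admissible.
\end{lemma}

\begin{proof}
For all $i,j,k$, we have
\[
\ell_{ik}\le\ell_{jk}+\lambda_i+|y_i-y_j|\le\ell_{jk}\ell_{ij}/\lambda_j,
\]
because $\ell_{jk}\ge\lambda_j$. Thus any nonnegative masses satisfy
\begin{equation}\label{harnack}
\Phi_i\ge(\lambda_j/\ell_{ij})^s\,\Phi_j .
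\end{equation}
Let $L=\sup_j\ell_{1j}<\infty$ and
$\mathcal I=\{j:\lambda_j\ge\lambda_1^2/L\}$. This set contains $1$, and it is
finite because $\sum\ep_j^{n-2}<\infty$. The function
\[
\frac12\sum_{i,j\in\mathcal I}\ell_{ij}^{-s}\sigma_i\sigma_j
-\sum_{i\in\mathcal I}\lambda_i^s\sigma_i
\]
is coercive on $[0,\infty)^{\mathcal I}$, since all $\ell_{ij}^{-s}$ are
positive. Take a minimizer and extend it by zero. The first order conditions
are \eqref{obstacle} for indices in $\mathcal I$. For $j\notin\mathcal I$,
\eqref{harnack} gives $\Phi_j\ge(\lambda_1^2/L)^s>\lambda_j^s$.
Finally, if $\sigma_i>0$, then \eqref{obstacle} and \eqref{harnack} imply
$\lambda_i^s\ge(\lambda_j^2/\ell_{ij})^s$ for every $j$.
\end{proof}

From now on, sums over $i$ run over the indices with $\sigma_i>0$.
Let $z_i,u_i,w_i$ be the functions \eqref{uw} for $(y_i,\lambda_i)$. Define
\[
v_i=u_i(1+w_i)^{1/2},\qquad P=\sum_i\sigma_iv_i^{-s},\qquad b=P^{-1/s},\qquad
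P_q=\sum_i\sigma_iu_i^{-q}.
\]
These functions are smooth and positive on $\R^N$, and $cP_s\le P\le P_s$.
By Lemma \ref{adm}, each of $u_i,w_i,b,P_q$ varies by at most a constant factor
on each $B_j^*$, and $c\Phi_j\le P\le C\Phi_j$ there. Hence \eqref{obstacle}
gives
\begin{equation}\label{b}
\lambda_jb\le C\ \text{ on every }B_j^*,\qquad
\lambda_ib\ge c\ \text{ on }B_i\ \text{ if }\sigma_i>0 .
\end{equation}

We use two vector fields and two weights:
\begin{align*}
X&=b\,Db, & h&=b^\alpha\sum_i\sigma_iw_iu_i^{-\alpha},\\
Y&=b^{s+1}\sum_i\sigma_iu_i^{-s-1}z_i, & \tilde h&=b^{s+1}P_{s+1}.
\end{align*}

\begin{lemma}\label{fields}
We have
\begin{align}
S:DX&\ge c\,(h+|Db|^2)|A|^2,\label{SX}\\
S:DY&\ge(\tilde h-C|Db|)|A|^2,\qquad |Y|\le Cb .\label{SY}
\end{align}
Moreover, on each $B_j^*$,
\begin{equation}\label{der}
\lambda_j|D^2X|\le Ch,\qquad \lambda_j^4|DX|^2\le Ch,\qquad
\lambda_j|D^2Y|\le C\tilde h .
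\end{equation}
The constants do not depend on $K$.
\end{lemma}

\begin{proof}
We begin with a single $v=v_i$. Since $v^2=u^2+\lambda^{1/2}u^{3/2}$, we find
with $\psi=1+\frac34w$ that
\[
D(v^2/2)=\psi z,\qquad
D^2(v^2/2)=\psi I-\frac{3w}8\,\frac{z\otimes z}{u^2},\qquad
|Dv|^2\le\frac{\psi^2}{1+w}.
\]
For $0<w\le1$, we have
$\psi-\frac{\psi^2}{1+w}=\frac{\psi w}{4(1+w)}\ge\frac{7w}{32}$.
Using \eqref{cone} and $\alpha\ge2$, we get
\begin{equation}\label{single}
S:D^2(v^2/2)\ge\Big(\alpha\psi-\frac{3w}8\Big)|A|^2
\ge\Big(\alpha|Dv|^2+\frac w{16}\Big)|A|^2 .
\end{equation}
Next, $Db=b^{s+1}\sum_i\sigma_iv_i^{-s-1}Dv_i$. Since $s+2=\alpha$, it follows
that
\[
X=b^\alpha\sum_i\sigma_iv_i^{-\alpha}D(v_i^2/2),\qquad
DX=b^\alpha\sum_i\sigma_iv_i^{-\alpha}D^2(v_i^2/2)-\alpha Q,
\]
where
\[
Q=b^\alpha\sum_i\sigma_iv_i^{-\alpha}Dv_i\otimes Dv_i-Db\otimes Db .
\]
The matrix $Q$ is nonnegative. Indeed, for $\xi\in\R^N$, the Cauchy--Schwarz
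inequality gives
\[
\langle Db,\xi\rangle^2\le
b^{2s+2}P\sum_i\sigma_iv_i^{-\alpha}\langle Dv_i,\xi\rangle^2,
\qquad b^{2s+2}P=b^\alpha .
\]
Therefore $S:Q\le|A|^2\tr Q$. When this is combined with \eqref{single}, the
terms $|Dv_i|^2$ cancel, and we are left with
\[
S:DX\ge\Big(\frac1{16}\,b^\alpha\sum_i\sigma_iw_iv_i^{-\alpha}
+\alpha|Db|^2\Big)|A|^2 .
\]
This proves \eqref{SX}.

Write $Y=b^{s+1}Z$. Then $|Z|\le P_s\le Cb^{-s}$ and
\[
DZ=\sum_i\sigma_iu_i^{-s-1}\Big(I-(s+1)\frac{z_i\otimes z_i}{u_i^2}\Big).
\]
By \eqref{cone}, $S:DZ\ge(\alpha-s-1)P_{s+1}|A|^2=P_{s+1}|A|^2$. Since
$DY=b^{s+1}DZ+(s+1)b^sZ\otimes Db$, we obtain \eqref{SY}.

It remains to estimate the derivatives. For $k\le3$, we have
$|D^kP|+|D^kZ|\le CP_{s+k}$. H\"older's inequality gives
\begin{equation}\label{holder}
P_{s+k}P_{s+l}\le P_sP_{s+k+l}\qquad(k,l\ge0).
\end{equation}
By the chain rule, $|D^k(b^q)|\le Cb^qP_{s+k}/P_s$ for $k\le3$ and
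$q\in\{2,s+1\}$. As $X=D(b^2/2)$, we conclude that
\[
|DX|\le Cb^\alpha P_\alpha,\qquad |D^2X|\le Cb^\alpha P_{\alpha+1},\qquad
|D^2Y|\le Cb^{s+1}P_{s+2}.
\]
On $B_j^*$, \eqref{compare} gives $\lambda_j\le3w_iu_i$ for all $i$. Thus
\[
\lambda_j^kb^\alpha P_{\alpha+k}\le Ch\quad(k=1,2),\qquad
\lambda_jP_{s+2}\le3P_{s+1}.
\]
This proves the first and third inequalities in \eqref{der}. For the second,
\eqref{holder} gives $P_\alpha^2\le P_sP_{\alpha+2}\le Cb^{-s}P_{\alpha+2}$.
By \eqref{b},
\[
\lambda_j^4|DX|^2\le C(\lambda_jb)^2\,\lambda_j^2b^\alpha P_{\alpha+2}\le Ch .
\qedhere
\]
\end{proof}

Both $(X,h)$ and $(Y,\tilde h)$ satisfy \eqref{slow} with $C_0=C_0(n)$.
By Lemma \ref{absorb}, we can fix $K=K(n)$ so large that \eqref{var},
\eqref{SX} and \eqref{SY} yield
\begin{align}
J:=\int(h+|Db|^2)\,dE&\le C\int|X||G|\,d\mu,\label{IX}\\
\int\tilde h\,dE&\le C\int|Db|\,dE+C\int b\,|G|\,d\mu .\label{IY}
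\end{align}
All these integrals are finite, since $\mu$ has compact support.
The first inequality controls the total mass $m=\sum_i\sigma_i$.

\begin{lemma}\label{mass}
We have $J\le C\D$ and $m\le C\D$.
\end{lemma}

\begin{proof}
Let $x\in B_j^*$ and $x'\in B_j$. The mean value inequality, \eqref{b} and
\eqref{der} give
\[
\ep_j^2|X(x)|^2\le2\ep_j^2\,b(x')^2|Db(x')|^2+C\ep_j^4\sup_{B_j^*}|DX|^2
\le C\big(|Db|^2+h\big)(x').
\]
By \eqref{transfer}, $\int|X|^2d\mu\le CJ$. Then \eqref{IX} gives
$J\le C(\D J)^{1/2}$, and so $J\le C\D$.

If $\sigma_i>0$, then $u_i\le2\lambda_i$ and $b\ge c/\lambda_i$ on $B_i$.
Hence $h\ge c\sigma_i\lambda_i^{-2\alpha}$ there. Since
$E(B_i)\ge c_0K^{-2\alpha}\lambda_i^{2\alpha}$, summing over $i$ gives
$m\le CJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} for $n\ge7$]
By H\"older's inequality,
\[
b^{-s}\le P_s\le m^{\frac1{s+1}}P_{s+1}^{\frac s{s+1}} .
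\]
Thus $\tilde h\ge m^{-1/s}$ everywhere. From \eqref{transfer} and \eqref{b}, we
have $\int b^2d\mu\le C\E$. Now \eqref{IY} and Lemma \ref{mass} imply
\[
m^{-1/s}\E\le C(J\E)^{1/2}+C(\D\E)^{1/2}\le C(\D\E)^{1/2}.
\]
Using Lemma \ref{mass} once more, we conclude that
\[
\E\le Cm^{2/s}\D\le C\D^{\frac{s+2}s}=C\D^{\frac{n-2}{n-6}},
\]
which is \eqref{main}.
\end{proof}

\section{Finite time blow-up of the Willmore flow}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T3}]
Sections 4 and 5 prove \eqref{main} for immersions and for generalized closed
submanifolds. Let $\W(t)>0$ denote the energy at time $t$. A smooth solution of
\eqref{flow} satisfies $\W'(t)=-\int|G|^2d\mu$. So in both theorems $\W(t)$ is
nonincreasing and satisfies \eqref{edi}. By \eqref{main}, for almost every $t$,
\[
\frac d{dt}\W^{\frac4{n-2}}=\frac4{n-2}\,\W^{-\frac{n-6}{n-2}}\,\W'\le-c .
\]
A nonincreasing function drops by at least the integral of the absolute value
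of its derivative. Therefore
\[
0<\W(t)^{\frac4{n-2}}\le\W(0)^{\frac4{n-2}}-ct\qquad\text{for }0\le t<T .
\]
This gives $T\le C(n)\W(0)^{4/(n-2)}$.
\end{proof}

\begin{remark}
Applying Theorem \ref{T1} with initial time $t$ gives
\[
\W(f_t)\ge c(n)(T-t)^{\frac{n-2}2}\qquad\text{for }0\le t<T .
\]
Thus, up to a constant, the energy of a closed solution never falls below that
of the round sphere which disappears at the same time $T$.
\end{remark}

\end{document}
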